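\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Brennan conjecture for a class of quasidisks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin proved that the Brennan conjecture holds for every univalent function $f$ in the unit disk which has a $k$-quasiconformal extension with $k^2\leq 5/8$. We give a one-page proof based on the area theorem and the antisymmetry of $1/(f(w)-f(z))$. It works for all $k^2<\pi/4$ and shows that $1/f'$ is square integrable. We also recover Jin's theorem on the boundary dilatation, with a larger constant, and his multiplier estimate for the Schwarzian derivative.
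\end{abstract}

\maketitle
\pagestyle{plain}

\section{{\bf Introduction}}
Throughout, $\Delta$ is the open unit disk, $\widehat{\mathbb C}$ is the Riemann sphere, $\Delta^*=\widehat{\mathbb C}\setminus\overline\Delta$, and $dA$ is the area measure. A function is {\em univalent} if it is analytic and injective.

For $f$ univalent in $\Delta$ and $t\in\mathbb R$, put
$$I_t(f',r)=\int_0^{2\pi}|f'(re^{i\theta})|^t\,d\theta,\qquad 0<r<1.$$
The {\em integral means spectrum} of $f$ is
$$\beta_f(t)=\inf\{\gamma>0:\ I_t(f',r)=O((1-r)^{-\gamma})\text{ as }r\to1\}.$$
The Brennan conjecture for a simply connected domain $\Omega$ is the assertion that $\beta_f(-2)\leq1$ for all univalent maps $f$ of $\Delta$ onto $\Omega$.

Let $0\leq k<1$. A sense-preserving homeomorphism $f$ of $\widehat{\mathbb C}$ is {\em $k$-quasiconformal} if it belongs to $W^{1,2}_{\rm loc}$ in local coordinates and its complex dilatation $\mu_f=\bar\partial f/\partial f$ satisfies $\|\mu_f\|_\infty\leq k$. Composition with M\"obius transformations, on either side, preserves this property. We use the same letter for a univalent function and for its quasiconformal extension.

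Jin \cite[Theorem 1.3]{J} proved the Brennan conjecture for $f(\Delta)$ when $f$ has a $k$-quasiconformal extension with $k\leq\sqrt{5/8}\approx0.7906$. Our purpose is to give a simpler proof of this theorem. Since $5/8<\pi/4$, it is contained in the following statement.

\begin{theorem}\label{main}
Suppose that $f$ is univalent in $\Delta$ and extends to a $k$-quasiconformal mapping of $\widehat{\mathbb C}$, where $k<\sqrt\pi/2\approx0.8862$. Then
\begin{equation}\label{goal}
\iint_\Delta|f'|^{-2}\,dA<\infty .
\end{equation}
Consequently $\beta_f(-2)\leq1$, and the Brennan conjecture holds for $f(\Delta)$.
\end{theorem}

\begin{remark}
Hedenmalm's estimates \cite{H} give $\beta_f(-2)\leq 1$ for $k\leq0.523$, see \cite[Remark 1.4]{J}. We know of two earlier ways to reach $\sqrt{5/8}$.

(1) Jin follows Shimorin \cite{SS}. The Grunsky inequalities give a bound for the Schwarzian derivative as a multiplier between weighted Bergman spaces. This bound is inserted, for two different weights, into a third order differential equation for $1/f'$. Asymptotic comparisons between the norms of a function and of its derivatives then close the estimate.

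(2) The full conjecture was recently proved by OpenAI \cite{O}. Binder, Ivrii, Prause and Smirnov \cite{BIPS} greatly shortened that proof and extended it to $\beta_f(t)\leq t^2/4$ for bounded $f$ and $|t|\leq2$. They count the maxima and saddles of the potentials $(1-|z|^2)^a/|f(z)-\xi|$ by means of Sard's theorem and the index theorem. The area formula turns this count into an inequality for a weighted Jacobian, which is then localized and integrated by parts.

The proof below needs no Schwarzian derivative, multiplier estimate, differential equation or count of critical points. It consists of the area theorem, Parseval's formula, the Cauchy--Schwarz inequality for two numbers, and a Riemann sum.
\end{remark}

\begin{remark}
Our contribution is the proof, which does not reach the full conjecture. The bound $\beta_f(-2)\leq1$ is now a special case of \cite{O, BIPS}, and these works together with the strict inequality in \cite{J2} give (\ref{goal}) for every bounded quasidisk. None of these results is used here. The idea of integrating the invariant form of the area theorem over the base point, as in Step 2 below, is taken from Shimorin \cite{SS} and Hedenmalm and Shimorin \cite{HS}. They go on to expand along the diagonal of the bidisk. The new point is to use the identity (\ref{sym}) instead.
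\end{remark}

Section 2 contains the whole proof of Theorem \ref{main}. In Section 3 we replace $k$ by the boundary dilatation. Section 4 explains the connection with the Schwarzian derivative.

\section{{\bf Proof of Theorem \ref{main}}}
Quasiconformality enters only through the classical area theorem of K\"uhnau \cite{K} and Lehto \cite{L}. We recall a standard proof.

\begin{lemma}\label{area}
Let $g$ be a $k$-quasiconformal mapping of $\widehat{\mathbb C}$ such that $g(\zeta)=\zeta^{-1}+\sum_{n\geq0}b_n\zeta^n$ for $0<|\zeta|<1$. Then $\sigma:=\sum_{n\geq1}n|b_n|^2\leq k^2$.
\end{lemma}

\begin{proof}
Put $G(\zeta)=g(1/\zeta)$. Green's formula on the circles $|\zeta|=R$, $R\downarrow1$, shows that $G(\overline\Delta)$ has area $\pi(1-\sigma)$ and that $\pi b_n=\iint_\Delta\zeta^{n-1}\bar\partial G\,dA$ for $n\geq1$. By Bessel's inequality and $|\bar\partial G|\leq k|\partial G|$,
$$(1-k^2)\pi\sigma\leq(1-k^2)\iint_\Delta|\bar\partial G|^2dA\leq k^2\iint_\Delta\big(|\partial G|^2-|\bar\partial G|^2\big)dA=k^2\pi(1-\sigma).$$
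Hence $\sigma\leq k^2$.
\end{proof}

Let $f$ be as in Theorem \ref{main}.

\medskip
{\em Step 1. A linear identity.} Write $q(z)=1/f'(z)=\sum_{N\geq0}q_Nz^N$ and
$$H(z,w)=\frac1{f(w)-f(z)}-\frac{q(z)}{w-z}=\sum_{m,n\geq0}h_{mn}z^mw^n .$$
This function is analytic in $\Delta\times\Delta$, because $f$ is injective and the simple poles along $w=z$ cancel. The first fraction is antisymmetric in $z$ and $w$, so $H(z,w)+H(w,z)=(q(w)-q(z))/(w-z)$. In terms of coefficients,
\begin{equation}\label{sym}
h_{mn}+h_{nm}=q_{m+n+1}.
\end{equation}

\medskip
{\em Step 2. The area theorem.} Fix $z\in\Delta$ and let $\tau(\zeta)=(\zeta+z)/(1+\bar z\zeta)$. Since $(1-|z|^2)/(\tau(\zeta)-z)=\zeta^{-1}+\bar z$, we have
$$\frac{(1-|z|^2)f'(z)}{f(\tau(\zeta))-f(z)}=\frac1\zeta+\bar z+(1-|z|^2)f'(z)H(z,\tau(\zeta)).$$
The left side is a $k$-quasiconformal mapping of $\zeta$, so Lemma \ref{area} applies to it. The sum $\sigma$ is $1/\pi$ times the Dirichlet integral of the regular part, and this integral is unchanged by the substitution $w=\tau(\zeta)$. Therefore
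\begin{equation}\label{point}
\frac{(1-|z|^2)^2}{\pi}\iint_\Delta|\partial_wH(z,w)|^2\,dA(w)\leq k^2|q(z)|^2 .
\end{equation}
Integrating over $\Delta$ with respect to $dA(z)/\pi$, we get from Parseval's formula
\begin{equation}\label{pars}
\sum_{m,n\geq0}\frac{2n\,|h_{mn}|^2}{(m+1)(m+2)(m+3)}\leq k^2\sum_{N\geq0}\frac{|q_N|^2}{N+1}.
\end{equation}
For the moment these sums are allowed to be infinite.

\medskip
{\em Step 3. Symmetrization.} Let $P(m)=m(m+1)(m+2)(m+3)$. By (\ref{sym}) and the Cauchy--Schwarz inequality,
$$\frac{|q_{m+n+1}|^2}{P(m)+P(n)}\leq\frac{|h_{mn}|^2}{P(m)}+\frac{|h_{nm}|^2}{P(n)},\qquad m,n\geq1 .$$
Multiply by $mn$ and sum over $m,n\geq1$. The sum on the right is at most the left side of (\ref{pars}). Thus
\begin{equation}\label{key}
\sum_{N\geq0}c_N\frac{|q_N|^2}{N+1}\leq k^2\sum_{N\geq0}\frac{|q_N|^2}{N+1},
\qquad c_N:=\sum_{\substack{m,n\geq1\\ m+n=N-1}}\frac{(N+1)\,mn}{P(m)+P(n)}.
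\end{equation}
In the last sum $P(m)+P(n)=(m^4+n^4)(1+O(1/N))$ uniformly. Up to a factor tending to $1$, then, $c_N$ is a Riemann sum in $x=m/(N-1)$. With $s=x/(1-x)$ we find
$$\lim_{N\to\infty}c_N=\int_0^1\frac{x(1-x)}{x^4+(1-x)^4}\,dx=\int_0^\infty\frac{s\,ds}{1+s^4}=\frac\pi4 .$$

\medskip
{\em Step 4. Conclusion.} As $k^2<\pi/4$, there are $\delta>0$ and $L$ such that $c_N\geq k^2+\delta$ for $N>L$. For $0<r<1$, apply (\ref{key}) to the $k$-quasiconformal mapping $f(rz)/r$. This replaces $q_N$ by $r^Nq_N$ and makes both sides finite. Subtracting, and using $c_N\geq0$ for $N\leq L$, we obtain
$$\delta\sum_{N>L}\frac{|q_N|^2r^{2N}}{N+1}\leq k^2\sum_{N\leq L}\frac{|q_N|^2}{N+1}.$$
Letting $r\to1$ gives $\iint_\Delta|f'|^{-2}dA=\pi\sum_N|q_N|^2/(N+1)<\infty$. Since $(N+1)r^{2N}\leq(1-r^2)^{-1}$, it follows that
$$I_{-2}(f',r)=2\pi\sum_{N\geq0}|q_N|^2r^{2N}\leq\frac{2}{1-r^2}\iint_\Delta|f'|^{-2}\,dA,$$
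and so $\beta_f(-2)\leq1$. Every univalent map of $\Delta$ onto $f(\Delta)$ is the composition of $f$ with a M\"obius automorphism of $\Delta$, and hence satisfies the same hypothesis. Theorem \ref{main} is proved. \qed

\section{{\bf The boundary dilatation}}
Only the dilatation near the unit circle matters. Following \cite{J}, define the {\em boundary dilatation} $h(f)$ as the infimum of $\|\mu_f|_{\Delta^*\setminus E}\|_\infty$ over the compact sets $E\subset\Delta^*$. In \cite[Theorem 3.1]{J} the Brennan conjecture is obtained for $h(f)\leq\sqrt{3/11}\approx0.5222$. The usual factorization of a quasiconformal mapping shows that nothing need be lost in passing from $k$ to $h(f)$.

\begin{theorem}\label{bd}
Suppose that $f$ is univalent in $\Delta$ and has a quasiconformal extension to $\widehat{\mathbb C}$ with $h(f)<\sqrt\pi/2$. Then all conclusions of Theorem \ref{main} hold.
\end{theorem}

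\begin{proof}
Choose $k<\sqrt\pi/2$ and $R>1$ so that $|\mu_f|\leq k$ almost everywhere in $U=\{|z|<R\}$. By the measurable Riemann mapping theorem \cite[Chapter V]{LV}, there is a $k$-quasiconformal mapping $F$ of $\widehat{\mathbb C}$ which fixes $\infty$ and has dilatation $\mu_f$ in $U$ and $0$ elsewhere. It is univalent in $\Delta$, and Theorem \ref{main} applies to it.

Since $f$ and $F$ have the same dilatation in $U$, the function $\Psi=F\circ f^{-1}$ is analytic and finite in $f(U)$, a neighborhood of the compact set $f(\overline\Delta)\subset\widehat{\mathbb C}$. If $\infty\in f(U)$, then $\Psi'(w)=O(|w|^{-2})$ as $w\to\infty$. Thus $|\Psi'|\leq C$ on $f(\Delta)$ in every case. The chain rule gives $|f'|^{-2}\leq C^2|F'|^{-2}$ in $\Delta$, and (\ref{goal}) follows. The other conclusions follow as in Step 4, because $h(f\circ\tau)=h(f)$ for each M\"obius automorphism $\tau$ of $\Delta$.
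\end{proof}

\section{{\bf Final remarks}}
The Schwarzian derivative $S_f=(f''/f')'-\frac12(f''/f')^2$ appears when one looks at $H$ on the diagonal. Indeed,
\begin{equation}\label{grunsky}
\Phi(z,w):=-f'(z)\,\partial_wH(z,w)=\frac{f'(z)f'(w)}{(f(w)-f(z))^2}-\frac1{(w-z)^2}
\end{equation}
is the Grunsky kernel, and Taylor's formula gives $6\Phi(z,z)=S_f(z)$. For this reason (\ref{point}) also yields the multiplier estimate \cite[Theorem 1.1]{J}, although we did not need it. The method of restriction to the diagonal is Shimorin's \cite{SS}. For $\alpha>1$ and $\phi$ analytic in $\Delta$, write
$$\|\phi\|_\alpha^2=(\alpha-1)\iint_\Delta|\phi(z)|^2(1-|z|^2)^{\alpha-2}dA(z).$$

\begin{proposition}[Jin]
If $f$ is univalent in $\Delta$ and has a $k$-quasiconformal extension to $\widehat{\mathbb C}$, $0\leq k<1$, then
$$\|S_f\phi\|_{\alpha+4}^2\leq 36k^2\,\frac{\alpha+1}{\alpha-1}\,\|\phi\|_\alpha^2 .$$
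\end{proposition}

\begin{proof}
Define $A_n(\alpha)$ by $(1-x)^{-\alpha}=\sum_n A_n(\alpha)x^n$. Then $\|z^n\|_\alpha^2=\pi/A_n(\alpha)$ and $\sum_{m+n=N}A_m(\alpha+2)A_n(2)=A_N(\alpha+4)$. Write $6\phi(z)\Phi(z,w)=\sum a_{mn}z^mw^n$. By the Cauchy--Schwarz inequality,
\begin{align*}
\|S_f\phi\|_{\alpha+4}^2&=\sum_{N\geq0}\frac{\pi}{A_N(\alpha+4)}\Big|\sum_{m+n=N}a_{mn}\Big|^2
\leq\sum_{m,n\geq0}\frac{\pi|a_{mn}|^2}{A_m(\alpha+2)A_n(2)}\\
&=36(\alpha+1)\iint_\Delta|\phi(z)|^2(1-|z|^2)^\alpha\bigg[\frac1\pi\iint_\Delta|\Phi(z,w)|^2dA(w)\bigg]dA(z).
\end{align*}
The proof of (\ref{point}) is valid for all $k<1$, so the bracket is at most $k^2(1-|z|^2)^{-2}$.
\end{proof}

\begin{remark}
Apply $\partial_z\partial_w$ to the identity $H(z,w)+H(w,z)=(q(w)-q(z))/(w-z)$ and set $w=z$. By (\ref{grunsky}) and the symmetry of $\Phi$, the result is
$$-q'''=(S_fq)'+S_fq'.$$
This is the differential equation used in \cite{SS, J}. It retains only the diagonal trace of the differentiated identity. Working with the whole identity is what shortens the argument and replaces $5/8$ by $\pi/4$.
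\end{remark}

\end{document}
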